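\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mll}{\mathsf{MLL}}
\newcommand{\mlld}{\mathsf{MLL}^{\maltese}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\base}{\mathcal B}

\title{Linear realisability over nets:\\ a short proof of adequacy and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the realisability model of Ragot, Seiller and Tortora de Falco is adequate and complete for multiplicative linear logic, with generalised axioms ($\mlld$) and without them ($\mll$). Completeness follows from one construction of tests, applied to three choices of opponents. For $\mll$ we need only self--dual bases, and we obtain an equivalence.
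\end{abstract}

\section*{Introduction}

Girard \cite{Gir87} embedded the proofs of linear logic in a larger class of graphs, here called \emph{nets}, on which cut elimination still makes sense. The nets that come from proofs can be recognised geometrically, by the criterion of Danos and Regnier \cite{DR89}. They can also be recognised by the way they interact. B\'echet \cite{Bec98} showed that an incorrect net misbehaves against some correct opponent. Curien \cite{Cur05}, using the daimon of ludics \cite{Gir01} as a generalised axiom, characterised proofs as the nets orthogonal to all counter--proofs. In his setting a net and its opponent have dual shapes by definition.

Ragot, Seiller and Tortora de Falco \cite{RST} lifted this restriction. They let a daimon interact with any link, and they interpret formulas by bi--orthogonally closed sets of untyped nets. Their main result is that this model is adequate and complete for $\mlld$ and for $\mll$. The only proof we know is theirs. It obtains adequacy from the duality of the tensor and par of types, which rests on commutation properties of a non--deterministic reduction. For $\mlld$ completeness it adds a theory of daimon types, an induction on hypersequents, the Danos--Regnier theorem and Curien's criterion. For $\mll$ it adds a further induction on proofs, with lemmas for splitting a realiser in two.

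We prove the same three theorems from the definitions, without importing any of these results. For adequacy, duality is replaced by the observation that a unary daimon can stand in for either of its two one--step expansions (Lemma~\ref{lem:eta}). For completeness, we build a test along the links of the net under examination, leaving \emph{arbitrary} opponents at its leaves (Proposition~\ref{prop:test}). Three choices of these opponents then give everything that is needed (Table~\ref{tab:choices}). The last choice inspects a single axiom, whatever surrounds it, so no realiser has to be split.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Opponents at the leaves of $S$ & What convergence of the test forces\\
\hline
a net ending with the same connective as $S$ & the links of $S$ follow the formulas of $\Gamma$\\
$\maltese_1$ at every leaf & $S$ is a proof net of $\mlld$\\
$\maltese_\parr$ at both outputs of a daimon & that daimon is an axiom $X,X^\bot$\\
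\hline
\end{tabular}
\caption{Three uses of the same test, for a cut--free realiser $S$ of $\Gamma$.}\label{tab:choices}
\end{table}

Several ingredients are borrowed, although we prove all of them. From \cite{RST} come Lemmas~\ref{lem:merge}, \ref{lem:hom} and~\ref{lem:wire} in substance, the routine inductions of Section~\ref{sec:adequacy}, the basis $\mathbf 1$, the use of clashes, and the net $\maltese_\parr$ together with the fact that $\maltese_2$ fails against two copies of it. With $\maltese_1$ at every leaf, our tests are Curien's extreme counter--proofs \cite{Cur05}. Sequentialisation is proved by the contraction method of Danos \cite{Dan90}, read as parsing by Guerrini \cite{Gue99}. We follow the presentation in \cite{Cur05}, except that the standard count of axioms and tensors replaces its construction of an infinite path.

\paragraph{Outline.}
Section~\ref{sec:nets} recalls nets and proves two facts on cut elimination. Section~\ref{sec:mll} recalls the logic and proves sequentialisation. Section~\ref{sec:types} introduces orthogonality and types, and Section~\ref{sec:adequacy} proves adequacy (Theorem~\ref{thm:adequacy}). Section~\ref{sec:tests} constructs the tests. Section~\ref{sec:complete} derives completeness for $\mlld$ (Theorem~\ref{thm:mlld}) and for $\mll$ (Theorem~\ref{thm:mll}). The two appendices are not needed for the three theorems of \cite{RST}.

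\section{Untyped nets}\label{sec:nets}

We recall the nets and the reduction of \cite{RST}. We then show that a successful reduction can be replayed inside a larger net, and that a deterministic step of a certain kind never spoils success.

\subsection{Nets and cut elimination}

\begin{definition}
A \emph{net} $S$ consists of finitely many \emph{positions} and \emph{links}. A link is one of the following:
\begin{itemize}
\item a \emph{daimon}, with no input and any number $k\geq0$ of outputs;
\item a \emph{connective link}, $\otimes$ or $\parr$, with an ordered pair of inputs and one output distinct from them;
\item a \emph{cut}, with two inputs and no output.
\end{itemize}
Each position is an output of exactly one link and an input of at most one. The positions that are inputs of no link are the \emph{conclusions}; they are ordered as $S(1),\dots,S(\#S)$. Nets are taken up to isomorphism.
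\end{definition}

A net with a conclusion contains a daimon, since otherwise its links would have more inputs than outputs.

\begin{notation}
The net $\maltese_k$ is a single daimon with $k$ outputs. The net $S\parallel T$ is the disjoint union of $S$ and $T$, with the conclusions of $S$ listed first. To \emph{merge} daimons is to replace them by one daimon carrying all their outputs. We write $S\bowtie T$ for any net obtained from $S\parallel T$ by merging a daimon of $S$ with a daimon of $T$. If $\#V=2$, then ${\otimes}V$ and ${\parr}V$ are obtained by adding a link with inputs $V(1),V(2)$. Three small nets will be used:
\[
E_\otimes={\otimes}(\maltese_1\parallel\maltese_1),\qquad
E_\parr={\parr}\maltese_2,\qquad
\maltese_\parr={\parr}(\maltese_1\parallel\maltese_1).
\]
\end{notation}

\begin{definition}
A step of \emph{cut elimination}, written $\to$, erases a cut together with its inputs $p,q$, in one of four ways.
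\begin{itemize}
\item \emph{Multiplicative.} The positions $p,q$ are the outputs of a $\otimes$--link and a $\parr$--link, with inputs $p_1,p_2$ and $q_1,q_2$. These links are replaced by cuts $(p_1,q_1)$ and $(p_2,q_2)$.
\item \emph{Glueing.} The positions $p,q$ are outputs of two distinct daimons. These daimons are merged.
\item $(\otimes/\maltese)$. The position $p$ is the output of a $\otimes$--link with inputs $p_1,p_2$, and $q$ is an output of a daimon $d$. The $\otimes$--link is erased, $d$ receives new outputs $q_1,q_2$, and cuts $(p_1,q_1)$ and $(p_2,q_2)$ are added.
\item $(\parr/\maltese)$. The same with a $\parr$--link, except that $d$ is also split into two daimons, one carrying $q_1$ and the other $q_2$. The other outputs of $d$ are shared between them in any way.
\end{itemize}
Steps of the first two kinds are \emph{homogeneous}. A net \emph{converges} if some sequence of steps leads from it to $\maltese_0$.
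\end{definition}

\begin{remark}
In \cite{RST} the outputs of a daimon and the inputs of a cut are ordered. We forget these orders, as they do not affect convergence. The order on a daimon does not affect being a proof net either, because of the exchange rule.
\end{remark}

\begin{remark}\label{rem:obstruct}
Two situations rule out convergence. A \emph{clash}, that is, a cut between two $\otimes$--links or two $\parr$--links, survives every step. Also, if a net is the disjoint union of two non--empty nets, then so is each of its reducts, because a step acts inside one connected component and never erases it entirely.
\end{remark}

\subsection{Two properties of convergence}

\begin{lemma}\label{lem:merge}
If $R$ converges, then $R\bowtie N\to^*N$, whichever two daimons are merged.
\end{lemma}
\begin{proof}
Let $e$ be the chosen daimon of $N$. Replay a reduction $R\to^*\maltese_0$ in $R\bowtie N$, carrying the outputs of $e$ along. They stay on their daimon when it is glued or receives new outputs, and they all go to the first half when it is split. In the end, what remains of $R$ is one daimon whose outputs are those of $e$.
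\end{proof}

\begin{lemma}\label{lem:hom}
If $N$ converges and $N\to N'$ is a homogeneous step, then $N'$ converges.
\end{lemma}
\begin{proof}
Let $c$ be the cut eliminated in $N\to N'$. We use induction on the length of a reduction $N\to M\to^*\maltese_0$, whose first step eliminates a cut $c'$. If $c'=c$, or if $c$ and $c'$ join the same two daimons, then $M$ and $N'$ are isomorphic and we are done.

Otherwise we claim that eliminating $c$ in $M$ is a homogeneous step $M\to M'$, and that $N'\to M'$. The induction hypothesis then shows that $M'$ converges, hence so does $N'$.

The claim is clear if the two steps involve disjoint sets of links. If not, they share a daimon $d$, since a connective link has only one output. So $c$ glues $d$ to a daimon $e$ that is not involved in $c'$. If $c'$ glues $d$ to a third daimon, or replaces an output of $d$ by two, this commutes with merging $d$ and $e$. If $c'$ splits $d$, then in $M$ the cut $c$ joins $e$ to one of the halves. In $N'$, split the merged daimon in the same way, giving the remaining outputs of $e$ to that half.
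\end{proof}

\section{Multiplicative linear logic and proof nets}\label{sec:mll}

We fix the sequent calculus and prove the direction of the Danos--Regnier criterion that we need.

Formulas are built with $\otimes$ and $\parr$ from variables, which come in dual pairs $X\neq X^\bot$. Negation extends to formulas by $(A\otimes B)^\bot=A^\bot\parr B^\bot$ and $(A\parr B)^\bot=A^\bot\otimes B^\bot$. The rules of $\mlld$ are exchange and
\[
\frac{}{\Gamma}\,\maltese\qquad
\frac{\Gamma,A,B}{\Gamma,A\parr B}\,\parr\qquad
\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\otimes B}\,\otimes\qquad
\frac{\Gamma,A\quad\Delta,A^\bot}{\Gamma,\Delta}\,\mathsf{cut}.
\]
A proof belongs to $\mll$ if each of its daimon rules introduces a sequent $A,A^\bot$.

A daimon rule on $k$ formulas is \emph{represented} by $\maltese_k$, and exchange permutes conclusions. Each other rule takes the disjoint union of the nets of its premises and adds the corresponding link on the active conclusions. We write $S\vdash_{\mlld}\Gamma$, or $S\vdash_{\mll}\Gamma$, if $S$ represents a proof of $\Gamma$ in that system.

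\begin{definition}\label{def:label}
Let $S$ be a cut--free net with $n$ conclusions and let $\Gamma=A_1,\dots,A_n$. Label $S(i)$ with $A_i$ and propagate labels upwards: if a position labelled $B\mathbin\square C$ is the output of a $\square$--link, call that link \emph{inner} and label its inputs $B$ and $C$.

The labelled positions form a forest rooted at the conclusions. A \emph{leaf} of this forest is either an output of a daimon or the output of a connective link that is not inner. In the second case we call it a \emph{mismatch}.

The net $S$ is \emph{testable} by $\Gamma$ if all its connective links are inner. The leaves are then exactly the outputs of the daimons. It is \emph{atomic testable} if, moreover, the leaves are labelled by variables.
\end{definition}

Equivalently, as in \cite{RST}, $S$ is testable when all its positions can be given formulas compatibly with its connective links and with $\Gamma$.

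\begin{definition}
A \emph{switching} $\sigma$ selects one input of each inner $\parr$--link. Detaching the unselected inputs breaks the forest into smaller trees, whose sets of leaves are the \emph{blocks} of $\sigma$. When $S$ is testable, $G_\sigma(S)$ is the multigraph whose vertices are the daimons and the blocks, and in which each leaf is an edge joining its daimon to its block.
\end{definition}

\begin{proposition}[Sequentialisation]\label{prop:seq}
Let $S$ be cut--free and testable by $\Gamma$. If every $G_\sigma(S)$ is a tree, then $S$ represents a proof of $\Gamma$ in $\mlld$. Each daimon rule of this proof introduces the labels of the outputs of the corresponding daimon.
\end{proposition}
\begin{proof}
We use induction on the number of connective links.

\emph{Case 1: both inputs $p,q$ of some $\otimes$--link are leaves.} They lie in the same block, so by acyclicity they belong to distinct daimons $d,e$. Form $S'$ by replacing $d$, $e$ and the link with one daimon, in which the output of the link takes the place of $p,q$. Then $G_\sigma(S')$ arises from $G_\sigma(S)$ by identifying $d$ with $e$ and $p$ with $q$. It is connected and has one vertex and one edge fewer, so it is a tree.

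\emph{Case 2: both inputs $p,q$ of some $\parr$--link are outputs of one daimon $d$.} Form $S'$ by replacing $d$ and the link with one daimon in the same way. Extend any switching of $S'$ to $S$ by selecting $p$. The block $\{q\}$ is then a vertex of degree one, and deleting it leaves the graph of $S'$, which is therefore a tree.

In both cases $S'$ represents a proof, by induction. Replace the rule for the new daimon by a $\otimes$--rule below two daimon rules, or by a $\parr$--rule below one, with the necessary exchanges. The resulting proof is represented by $S$.

\emph{Case 3: neither applies.} Let $S$ have $n$ conclusions, $k$ tensors and $l$ pars. There are $n+k+l$ leaves and $n+l$ blocks. Since $G_\sigma(S)$ is a tree, there are $k+1$ daimons. Each tensor has at most one leaf among its inputs, so some daimon $d$ has no output entering a tensor.

Each output of $d$ is thus a conclusion, or an input of a $\parr$--link whose other input is not an output of $d$. Choose a switching that selects these other inputs. Every output of $d$ is now a block by itself, so $d$ and these blocks form a connected component of $G_\sigma(S)$. Hence $d$ is the only daimon, and $k=0$. A topmost $\parr$--link would fall under Case 2, so $l=0$ and $S=\maltese_n$.
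\end{proof}

\section{Orthogonality and types}\label{sec:types}

We recall the constructions on types and exhibit some of their members and opponents.

\begin{definition}
The \emph{interaction} $S::T$ is obtained from $S\parallel T$ by adding a cut $(S(i),T(i))$ for each $i\leq\min(\#S,\#T)$. The nets are \emph{orthogonal}, written $S\perp T$, if $S::T$ converges. For a set $\mathcal P$ of nets, $\mathcal P^\bot$ is the set of nets orthogonal to all its members. A \emph{type} is a set $\bA$ with $\bA=\bA^{\bot\bot}$. We call it \emph{proper} if $\bA$ and $\bA^\bot$ are both non--empty.
\end{definition}

Orthogonality is symmetric, and $\mathcal P^{\bot\bot\bot}=\mathcal P^\bot$. Reduction preserves conclusions, so all the nets in a proper type $\bA$ and in $\bA^\bot$ have the same number $\#\bA$ of conclusions. All our types will be proper, with $\#\bA\geq1$.

If $S\perp T$ and $S'\perp T'$, then $(S\bowtie S')::(T\parallel T')$ is a merge of the convergent nets $S::T$ and $S'::T'$. Lemma~\ref{lem:merge} therefore gives
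\begin{equation}\label{eq:merge}
S\perp T\ \text{ and }\ S'\perp T'\quad\Longrightarrow\quad S\bowtie S'\ \perp\ T\parallel T'.
\end{equation}

\begin{definition}
For types $\bA$ and $\bB$, set
\begin{align*}
\bA\parallel\bB&=\{a\parallel b\mid a\in\bA,\ b\in\bB\}^{\bot\bot},\\
\bA\Yright\bB&=\{V\mid \#V\geq\#\bA\text{ and }V::t\in\bB\text{ for all }t\in\bA^\bot\}.
\end{align*}
When $\#\bA=\#\bB=1$, set also
\[
\bA\otimes\bB=\{{\otimes}W\mid W\in\bA\parallel\bB\}^{\bot\bot},\qquad
\bA\parr\bB=\{{\parr}V\mid V\in\bA\Yright\bB\}^{\bot\bot}.
\]
\end{definition}

When $\#V=\#t+\#u$, the nets $(V::t)::u$ and $V::(t\parallel u)$ are equal. Since $\bB=\bB^{\bot\bot}$, it follows that
\begin{equation}\label{eq:compo}
\bA\Yright\bB=\{t\parallel u\mid t\in\bA^\bot,\ u\in\bB^\bot\}^\bot.
\end{equation}
This type is proper, as it contains $a\bowtie b$ for $a\in\bA$ and $b\in\bB$, by \eqref{eq:merge}.

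\begin{remark}\label{rem:generators}
If $\bA=\mathcal P^\bot$, it suffices to let $t$ range over $\mathcal P$ in \eqref{eq:compo}. Indeed, $V\perp t\parallel u$ says that $t$ is orthogonal to the net obtained by cutting $u$ against the last conclusions of $V$, and $\mathcal P$ has the same orthogonal as $\bA^\bot=\mathcal P^{\bot\bot}$. The same holds for $u$.
\end{remark}

\begin{lemma}\label{lem:conn}
Let $\bA,\bB$ be proper types with one conclusion, and let $a\in\bA$, $b\in\bB$, $t\in\bA^\bot$, $u\in\bB^\bot$. Whichever daimons are merged,
\begin{align*}
{\otimes}(a\parallel b)&\in\bA\otimes\bB, & {\parr}(t\bowtie u)&\in(\bA\otimes\bB)^\bot,\\
{\parr}(a\bowtie b)&\in\bA\parr\bB, & {\otimes}(t\parallel u)&\in(\bA\parr\bB)^\bot.
\end{align*}
In particular $\bA\otimes\bB$ and $\bA\parr\bB$ are proper.
\end{lemma}
\begin{proof}
The left column holds because $a\parallel b\in\bA\parallel\bB$ and $a\bowtie b\in\bA\Yright\bB$. For the right column, note that ${\parr}V::{\otimes}W\to V::W$. By \eqref{eq:merge}, $t\bowtie u$ is orthogonal to every $W\in\bA\parallel\bB$. By \eqref{eq:compo}, $t\parallel u$ is orthogonal to every $V\in\bA\Yright\bB$.
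\end{proof}

\section{The realisability model: adequacy}\label{sec:adequacy}

We interpret sequents and check that the rules are sound. Only the daimon rule requires an argument about reduction.

\begin{definition}
A \emph{basis} $\base$ assigns to each variable $X$ a type $\sem X_\base$ of nets with one conclusion, in such a way that $\sem{X^\bot}_\base\subseteq\sem X_\base^\bot$. The interpretation extends to formulas through the operations $\otimes$ and $\parr$ on types, and to sequents by reading the comma as $\Yright$. We omit $\base$ when it is clear. A basis is:
\begin{itemize}
\item \emph{proper} if every $\sem X$ is proper;
\item \emph{approximable} if $\maltese_1\in\sem X$ for every $X$;
\item \emph{self--dual} if $\sem{X^\bot}=\sem X^\bot$ for every $X$.
\end{itemize}
\end{definition}

An approximable basis is proper, since $\maltese_1\in\sem{X^\bot}\subseteq\sem X^\bot$. In a proper basis every $\sem A$ is proper, by Lemma~\ref{lem:conn}. Induction with \eqref{eq:compo} and Remark~\ref{rem:generators} then gives, however the commas are bracketed,
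\begin{equation}\label{eq:sequent}
\sem{A_1,\dots,A_n}=\{T_1\parallel\dots\parallel T_n\mid T_i\in\sem{A_i}^\bot\text{ for all }i\}^\bot.
\end{equation}
For $n=0$ we read this as the set of convergent nets.

\begin{lemma}\label{lem:neg}
In a proper basis, $\sem{A^\bot}\subseteq\sem A^\bot$ for every formula $A$.
\end{lemma}
\begin{proof}
The statement is symmetric in $A$ and $A^\bot$, and it holds for variables. So let $A=B\otimes C$, and take $V\in\sem{B^\bot}\Yright\sem{C^\bot}$. By induction, $\sem B\subseteq\sem{B^\bot}^\bot$ and $\sem C\subseteq\sem{C^\bot}^\bot$. By \eqref{eq:compo}, $V$ is therefore orthogonal to every $W\in\sem B\parallel\sem C$, and ${\parr}V\perp{\otimes}W$. Now take bi--orthogonals.
\end{proof}

\begin{proposition}\label{prop:rules}
Let $S$ represent a proof of $\Gamma$, and fix a proper basis. Suppose that $\maltese_k\in\sem\Delta$ whenever a daimon rule of the proof introduces a sequent $\Delta$ of length $k$. Then $S\in\sem\Gamma$.
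\end{proposition}
\begin{proof}
We use induction on the proof. Exchange is sound by \eqref{eq:sequent}. For the other rules, \eqref{eq:sequent} allows us to fix an opponent for each side formula and cut it against the corresponding conclusion.

For a $\parr$--rule, the premise becomes some $V\in\sem A\Yright\sem B$, and the conclusion becomes ${\parr}V\in\sem{A\parr B}$. For a $\otimes$--rule, the premises become $a\in\sem A$ and $b\in\sem B$, and the conclusion becomes ${\otimes}(a\parallel b)\in\sem{A\otimes B}$. For a cut, the premises become $a\in\sem A$ and $b\in\sem{A^\bot}$, and the conclusion becomes $a::b$, which converges by Lemma~\ref{lem:neg}.
\end{proof}

\begin{lemma}\label{lem:eta}
Let $E$ be $E_\otimes$ or $E_\parr$. If $E\perp T$, then $\maltese_1\perp T$.
\end{lemma}
\begin{proof}
In a reduction of $E::T$ to $\maltese_0$, the cut below $E$ is eliminated at some point, and the earlier steps take place inside $T$. So $T\to^*T'$ and $E::T'\to M$, where the last step eliminates that cut and $M$ converges. It suffices to show that $\maltese_1::T'$ converges.

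If the conclusion of $T'$ is the output of a connective link, then $\maltese_1::T'\to M$ by a $(\parr/\maltese)$ or $(\otimes/\maltese)$ step.

Otherwise the conclusion is an output of a daimon. Let $T''$ be $T'$ with this output erased, so that $\maltese_1::T'\to T''$. For $E_\otimes$, the two new cuts of $M$ join that daimon to two copies of $\maltese_1$. For $E_\parr$, they join its two halves to one copy of $\maltese_2$. Either way, two glueing steps lead from $M$ to $T''$, which converges by Lemma~\ref{lem:hom}.
\end{proof}

\begin{lemma}\label{lem:approx}
In an approximable basis, $\maltese_1\in\sem A$ and $\maltese_1\in\sem A^\bot$ for every formula $A$.
\end{lemma}
\begin{proof}
We prove the first assertion by induction on $A$. If $A$ is compound, Lemma~\ref{lem:conn} with $a=b=\maltese_1$ shows that $\sem A$ contains $E_\otimes$ or $E_\parr$. By Lemma~\ref{lem:eta}, every member of $\sem A^\bot$ is orthogonal to $\maltese_1$, so $\maltese_1\in\sem A$. The second assertion follows from the first for $A^\bot$, by Lemma~\ref{lem:neg}.
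\end{proof}

\begin{theorem}[Adequacy]\label{thm:adequacy}
Let $\base$ be an approximable basis and $S$ any net. If $S\vdash_{\mlld}\Gamma$, and in particular if $S\vdash_{\mll}\Gamma$, then $S\in\sem\Gamma_\base$.
\end{theorem}
\begin{proof}
For $k\geq1$ we have $\maltese_k=\maltese_1\bowtie\dots\bowtie\maltese_1$. By Lemma~\ref{lem:approx}, \eqref{eq:merge} and \eqref{eq:sequent}, it belongs to $\sem\Delta$ for every $\Delta$ of length $k$. The case $k=0$ is trivial. Apply Proposition~\ref{prop:rules}.
\end{proof}

\section{Tests}\label{sec:tests}

We now build the opponents used for completeness. They follow the links of the net being tested, so they can be defined before we know that this net is testable.

\begin{definition}\label{def:test}
Fix a proper basis and a cut--free net $S\in\sem\Gamma$. Label $S$ as in Definition~\ref{def:label}, and write $A_p$ for the label of $p$. Choose a switching $\sigma$ and, for each leaf $p$, a net $T_p\in\sem{A_p}^\bot$ with one \emph{marked} daimon. The \emph{outcome} of these choices is the net obtained from $S$ as follows:
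\begin{enumerate}
\item erase the inner links and their outputs;
\item cut each leaf $p$ against the conclusion of its own copy of $T_p$;
\item for each block of $\sigma$, merge the marked daimons of the nets $T_p$ with $p$ in that block.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:test}
Every outcome converges.
\end{proposition}
\begin{proof}
We extend the family $(T_p)$ to all labelled positions, working from the leaves down. Let $p$ be the output of an inner link with inputs $q,r$.
\begin{itemize}
\item For a $\otimes$--link, set $T_p={\parr}(T_q\bowtie T_r)$, merging the two marked daimons and marking the result.
\item For a $\parr$--link, set $T_p={\otimes}(T_q\parallel T_r)$, keeping only the mark of the input selected by $\sigma$.
\end{itemize}
By Lemma~\ref{lem:conn}, $T_p\in\sem{A_p}^\bot$ at every stage. So $S::(T_{S(1)}\parallel\dots\parallel T_{S(n)})$ converges, by \eqref{eq:sequent}.

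In this net each inner link of $S$ faces a link of the other kind. Remove these pairs by multiplicative steps, from the roots up. Each leaf is then cut against its opponent, and by construction the marked daimons of two leaves have been merged exactly when the leaves share a block. We have reached the outcome, which converges by Lemma~\ref{lem:hom}.
\end{proof}

\begin{proposition}\label{prop:tree}
Let the basis be approximable, and let $S\in\sem\Gamma$ be cut--free and without mismatch. Then $S$ is testable by $\Gamma$, and every $G_\sigma(S)$ is a tree.
\end{proposition}
\begin{proof}
Fix $\sigma$ and take $T_p=\maltese_1$ at every leaf, as Lemma~\ref{lem:approx} permits. Every cut of the outcome joins daimons, so only glueing steps can ever occur. These erase no connective link. As the outcome converges, it contains no connective link, which means that all connective links of $S$ are inner.

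The outcome is therefore $G_\sigma(S)$, with daimons as vertices and cuts as edges. A glueing step contracts an edge that is not a loop. This preserves both the number of components and the number of vertices minus the number of edges. Both numbers are $1$ for $\maltese_0$, so $G_\sigma(S)$ is a tree.
\end{proof}

\section{Completeness}\label{sec:complete}

It remains to exclude mismatches and, for $\mll$, ill--typed axioms. Each is done by one more choice of opponents.

Let $\mathbf 1$ be the basis that sends every variable to $\{\maltese_1\}^{\bot\bot}$. Since $\maltese_1\perp\maltese_1$, we have $\{\maltese_1\}^{\bot\bot}\subseteq\{\maltese_1\}^\bot$, so $\mathbf 1$ is indeed a basis. It is approximable.

\begin{theorem}[Completeness for $\mlld$]\label{thm:mlld}
For a cut--free net $S$ and a sequent $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $S\vdash_{\mlld}\Gamma$;
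\item $S\in\sem\Gamma_\base$ for every approximable basis $\base$;
\item $S\in\sem\Gamma_{\mathbf 1}$.
\end{enumerate}
In particular, if $S\in\sem\Gamma_\base$ for every basis $\base$, then $S\vdash_{\mlld}\Gamma$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:adequacy} gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Assume 3, and suppose that a leaf $p$ is a mismatch, the output of a $\square$--link. We claim that $E_\square\in\sem{A_p}^\bot$.

If $A_p$ is a variable, then $\sem{A_p}^\bot=\{\maltese_1\}^\bot$, and $E_\square::\maltese_1$ converges by one non--homogeneous step and two glueing steps. Otherwise the main connective of $A_p$ is the dual of $\square$, and the claim is Lemma~\ref{lem:conn} with $t=u=\maltese_1$.

Take $T_p=E_\square$, and make the other choices arbitrarily. The outcome contains a clash at $p$, contradicting Proposition~\ref{prop:test}. So there is no mismatch, and Propositions~\ref{prop:tree} and~\ref{prop:seq} give 1.
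\end{proof}

For $\mll$ we use the following bases. Let $\mathcal X$ contain exactly one variable from each dual pair, and let $R$ be a net with one conclusion that is orthogonal to some net. Define $\base(\mathcal X,R)$ by
\[
\sem X=\{R\}^\bot,\qquad \sem{X^\bot}=\{R\}^{\bot\bot}\qquad(X\in\mathcal X).
\]
This basis is proper and self--dual, and $R\in\sem X^\bot$ for all $X\in\mathcal X$. We may take $R=\maltese_1$, and then the basis is approximable. We may also take $R=\maltese_\parr$, which is orthogonal to ${\otimes}\maltese_2$.

\begin{theorem}[Completeness for $\mll$]\label{thm:mll}
Let $S$ be cut--free and atomic testable by $\Gamma$, and let each of its daimons have exactly two outputs. If $S\in\sem\Gamma_\base$ for every proper self--dual basis $\base$, and a fortiori if this holds for every basis, then $S\vdash_{\mll}\Gamma$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:tree} in a basis $\base(\mathcal X,\maltese_1)$, and then Proposition~\ref{prop:seq}. This shows that $S$ represents a proof of $\Gamma$ in $\mlld$ whose daimon rules introduce the labels of the daimons of $S$. We must show that these labels are dual.

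Suppose that a daimon $d$ has outputs $p,q$ labelled $X,Y$, with $Y\neq X^\bot$. Choose $\mathcal X$ containing both $X$ and $Y$, and work in $\base(\mathcal X,\maltese_\parr)$. Take $T_p=T_q=\maltese_\parr$, marking the right daimon in each copy, and make the other choices arbitrarily. In the outcome, $p$ and $q$ are cut against two $\parr$--links. The left inputs of these links are the only outputs of two daimons $\ell_p$ and $\ell_q$, which are unmarked and so have not been merged.

By Proposition~\ref{prop:test} the outcome reduces to $\maltese_0$. No step can alter $d$, $\ell_p$ or $\ell_q$ until the cut at $p$ or the cut at $q$ is eliminated. Say the cut at $p$ goes first. It splits $d$ into $d_1$ and $d_2$, with $d_1$ cut against $\ell_p$.

If $q$ goes to $d_2$, then $d_1$, $\ell_p$ and their cut form a connected component that omits $d_2$. This is impossible by Remark~\ref{rem:obstruct}.

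So $q$ goes to $d_1$. Glue $d_1$ to $\ell_p$. By Lemma~\ref{lem:hom} the net still converges, and $q$ is now the only output of its daimon. This remains so until the cut at $q$ is eliminated, a step that produces two unary daimons. The first of them, with $\ell_q$ and their cut, forms a component that omits the second. This again contradicts Remark~\ref{rem:obstruct}.
\end{proof}

\begin{remark}
The statement in \cite{RST} quantifies over all bases. Read literally, its hypothesis is never met: the empty set is a type, and the basis that sends every variable to it interprets every non--empty sequent as empty. Theorem~\ref{thm:mll} makes no use of this degeneracy. Its weaker hypothesis is in fact equivalent to its conclusion (Proposition~\ref{prop:converse}).
\end{remark}

\appendix

\section{Complements to Section~\ref{sec:adequacy}}

There is a second reason, besides length, for avoiding duality. Its proof in the long version of \cite{RST} uses a proposition called ``Identity cut--net behavior''. This asserts that if nets $R_1,R_2$ without conclusions are merged with the two daimons of $E_\parr::\maltese_1$, then the result converges only if $R_1$ and $R_2$ both do.

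That auxiliary statement fails. Let $R_1=\maltese_1::\maltese_\parr$, merged along its daimon $\maltese_1$, and let $R_2$ be a binary daimon with a cut between its outputs. Neither converges: $R_1$ becomes disconnected, and $R_2$ admits no step. Yet eliminating the cut of $E_\parr::\maltese_1$ and the two resulting cuts gives $R_1\bowtie R_2$. There the $(\parr/\maltese)$ step can separate the two ends of the cut of $R_2$, and three glueing steps then reach $\maltese_0$.

Lemma~\ref{lem:eta} is not exposed to this phenomenon, because nothing is merged with the daimon of $E_\parr$.

\section{Complements to Section~\ref{sec:complete}}

We prove the converse of Theorem~\ref{thm:mll}. It is the atomic case of a remark in \cite{RST} on adequacy in self--dual bases; we do not treat compound axioms in such bases.

\begin{lemma}\label{lem:wire}
If $t\perp u$ and $\#t=\#u=1$, then $\maltese_2\perp t\parallel u$.
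\end{lemma}
\begin{proof}
To \emph{wire} a cut $(p,q)$ is to replace it by a new daimon with outputs $a,b$ and two cuts $(p,a)$ and $(b,q)$. The net $\maltese_2::(t\parallel u)$ is $t::u$ with one cut wired. We show that wiring any set of cuts of a convergent net $N$ gives a convergent net. We use induction on the length of a reduction of $N$ to $\maltese_0$. Let its first step $N\to M$ eliminate $c$. It suffices to reduce the wired net to a wiring of $M$.

If $c$ is not wired, perform the same step. If $c$ is wired and one of its inputs is an output of a daimon, first remove the wire by a glueing step. Otherwise $c$ is multiplicative, say with the tensor on the side of $a$. A $(\otimes/\maltese)$ step replaces $a$ by $a_1,a_2$. A $(\parr/\maltese)$ step then splits the wire into daimons with outputs $a_1,b_1$ and $a_2,b_2$, which wire the two new cuts of $M$.
\end{proof}

\begin{proposition}\label{prop:converse}
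Let $S$ be cut--free and atomic testable by $\Gamma$. If $S\vdash_{\mll}\Gamma$, then $S\in\sem\Gamma_\base$ for every proper self--dual basis $\base$.
\end{proposition}
\begin{proof}
The axioms of the proof introduce the labels of the daimons of $S$, so they have the form $X,X^\bot$. If $t\in\sem X^\bot$ and $u\in\sem{X^\bot}^\bot=\sem X$, then $t\perp u$. Lemma~\ref{lem:wire} and \eqref{eq:sequent} give $\maltese_2\in\sem{X,X^\bot}$, and Proposition~\ref{prop:rules} applies.
\end{proof}

\end{document}
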